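\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\slfr}{\mathfrak{sl}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
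\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Strange duality on a fixed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof that the rank-level duality map attached to the embedding
$\widehat{\slfr(r)} \times \widehat{\slfr(l)} \subset \widehat{\slfr(rl)}$ is injective, for every smooth
pointed curve and all labels. The curve is never deformed and no dimension is computed. In particular the
WZW-connection, factorization, sewing and the genus-$0$ theorem of Nakanishi-Tsuchiya are not used.
We show instead that a conformal block of level $l$ is a polynomial of degree $l$ in Pl\"ucker coordinates.
By a Hecke modification, the main step reduces to the cohomology of line bundles on $\PP^{r-1}$.
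\end{abstract}

\maketitle

\section{Introduction}

Strange duality, or rank-level duality, compares the conformal blocks of $\slfr(r)$ at level $l$ with
those of $\slfr(l)$ at level $r$. It was established on the projective line by Nakanishi-Tsuchiya
\cite{NT}, for generalized theta functions by Belkale \cite{Be1}, \cite{Be2} and Marian-Oprea \cite{MO},
and for parabolic bundles by Oudompheng \cite{O}. Pauly \cite{Pa2} proved a version for conformal blocks
of arbitrary genus with arbitrary labels. The purpose of this note is to prove Pauly's theorem directly on
the given curve, by one argument for all genera.

\bigskip

We fix integers $r,l \geq 2$. Let $P_l(r)$ be the set of dominant weights of $\slfr(r)$ of level at most
$l$, and let $\cH_{\mu,l}(r)$ be the irreducible integrable $\widehat{\slfr(r)}$-module of level $l$ and
highest weight $\mu \in P_l(r)$. The set $P_1(rl)$ consists of $0$ and the fundamental weights, and we
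identify it with $\ZZ/rl\ZZ$. By \cite{H} Theorem 4.2, a module of level one decomposes under
$\widehat{\slfr(r)} \times \widehat{\slfr(l)}$ as
\begin{equation} \label{branching}
\cH_{\lambda,1}(rl) = \bigoplus_{Y \in \YY^{aff}_{r,l}(\lambda)} \cH_{\pi(Y),l}(r) \otimes
\cH_{\pi({}^tY),r}(l).
\end{equation}
The set of Young diagrams $\YY^{aff}_{r,l}(\lambda)$ and the weights $\pi(Y)$, $\pi({}^tY)$ are recalled
in section \ref{Young}. For a pointed curve $C$ we write $\cV^\dagger_{\vec{\mu},l}(C,r)$ for the space of
conformal blocks with labels $\vec{\mu}$, and $\cV_{\vec{\mu},l}(C,r)$ for the dual space of coinvariants.

\bigskip

\noindent
{\bf Main Theorem} (\cite{Pa2}){\bf .} {\em Let $C$ be a smooth connected projective complex curve of genus
$g \geq 0$ with $n \geq 1$ marked points. Let $\vec{\lambda} \in P_1(rl)^n$ satisfy
$\sum_i \lambda_i \equiv 0 \bmod rl$. Choose diagrams $Y_i \in \YY^{aff}_{r,l}(\lambda_i)$ and put
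$\mu_i = \pi(Y_i)$ and ${}^t\mu_i = \pi({}^tY_i)$. Then the restriction map
$$ \alpha : \cV^\dagger_{\vec{\lambda},1}(C,rl) \lra \cV^\dagger_{\vec{\mu},l}(C,r) \otimes
\cV^\dagger_{{}^t\vec{\mu},r}(C,l) $$
defined by \eqref{branching} gives an {\em injective} map
$$ SD_{\vec{Y}} : \cV_{\vec{\mu},l}(C,r) \lra \cV_{\vec{\lambda},1}(C,rl) \otimes
\cV^\dagger_{{}^t\vec{\mu},r}(C,l). $$
}

We refer to the introduction of \cite{Pa2} for the passage from this statement to the duality of spaces of
generalized theta functions.

\bigskip

The earlier proofs are of two kinds. Those of \cite{Be1}, \cite{MO} and \cite{O} match the Verlinde formula
with the answer to an enumerative problem. The proof in \cite{Pa2} is an induction on the genus. It uses the
sheaves of conformal blocks over families of stable curves, with their connection and factorization
\cite{TUY}, and the compatibility of sewing with conformal embeddings \cite{BP}. It takes the case $g=0$
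from \cite{NT}, where it requires a separate proof. Sewing can also be used within genus $0$, as is done
for odd orthogonal Lie algebras in \cite{M}.

\bigskip

None of these results is needed here. We view a block of level $l$ as a vector-valued section of $\cL^l$,
where $\cL$ is the determinant line bundle on the moduli stack of $\SL_r$-bundles $E$ over $C$. Let $P$ be
the sum of the marked points. Unless $E$ is very unstable, the fiber of $\cL$ is the top exterior power of
$H^1(C,E(-NP))$. So $\cL^l$ can be traded for a tensor product of such cohomology groups, which is an object
of level zero. Each of these groups is a quotient of a space of principal parts along $P$. A Hecke
modification shows that the section lifts to a tensor of principal parts, and this tensor is necessarily
constant. It is thus a vector in the Fock space of $\widehat{\slfr(rl)}$, and the theorem follows.

\bigskip

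Besides \eqref{branching}, which is needed to state the theorem, and general algebraic geometry, we quote
only the basic facts about loop groups and the moduli stack listed in sections \ref{Fock}, \ref{sections}
and \ref{finiteness}. The individual tools have well-known sources. The fermionic description of rank-level
duality goes back to Frenkel \cite{F}. Lemma \ref{finite}(b) and Lemma \ref{hecke} are essentially
level-zero cases of Teleman's Borel-Weil-Bott theorem \cite{T1}. We prove them directly, the second by a
variant of Bott's reflection argument. Lemma \ref{extension} is the weight argument of Teleman \cite{T2} and
Teleman-Woodward \cite{TW}, with an explicit bound. Teleman's results have been applied to derived
categories of moduli spaces in \cite{LM} and \cite{X}. What appears to be new is the reduction of strange
duality to level zero.

\bigskip

Section 2 sets up the dictionary between conformal blocks, Fock spaces and vector bundles. Section 3 contains
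the vanishing statement at level zero, and section 4 explains how to lower the level. These are put together
in section 5.

\section{Conformal blocks and Fock spaces}

\subsection{Conformal blocks}

Let $p_1, \ldots, p_n$ be the marked points, with formal coordinates $t_1, \ldots, t_n$. We put
$$ P = \sum_i p_i, \quad U = C \setminus P, \quad A = H^0(U,\cO), \quad O = \prod_i \CC[[t_i]], \quad
K = \prod_i \CC((t_i)), $$
and $t = (t_1, \ldots, t_n) \in O$. Laurent expansion embeds the function field of $C$ into $K$. The standard
central extension $\hg$ of $\slfr_r(K)$ contains $\slfr_r(A)$ as a subalgebra, and it acts irreducibly on
$\cH_{\vec{\mu},l} = \bigotimes_i \cH_{\mu_i,l}(r)$. By definition
$$ \cV_{\vec{\mu},l}(C,r) = \cH_{\vec{\mu},l} \, / \, \slfr_r(A) \cH_{\vec{\mu},l}, $$
so a conformal block is an $\slfr_r(A)$-invariant linear form on $\cH_{\vec{\mu},l}$. We denote by
$V_{\vec{\mu}} = \bigotimes_i V_{\mu_i} \subset \cH_{\vec{\mu},l}$ the tensor product of the finite-dimensional
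irreducible modules with highest weights $\mu_i$.

\subsection{Young diagrams} \label{Young}

The set $\YY^{aff}_{r,l}(\lambda)$ consists of the sequences of integers
$Y = (y_1 \geq \cdots \geq y_r)$ such that
$$ y_1 - y_r \leq l, \qquad 0 \leq y_r \leq l-1, \qquad y_1 + \cdots + y_r \equiv \lambda \bmod rl. $$
One puts $\pi(Y) = \sum_{i<r} (y_i - y_{i+1}) \varpi_i$. The transpose ${}^tY$ has $l$ rows, the $j$-th
of length $\#\{ i \mid y_i \geq j \} + \#\{ i \mid y_i \geq j + l \}$.

The diagrams with a given image under $\pi$ are obtained from the smallest one by adding
$0, 1, \ldots, l-1$ columns of height $r$. Their sizes are equal modulo $r$ and distinct modulo $rl$.
Hence \eqref{branching} and Schur's lemma give the two facts that we will use.

\begin{itemize}
\item[(B1)] If $\cH_{\mu,l}(r)$ occurs in $\cH_{\lambda,1}(rl)$ and in $\cH_{\lambda',1}(rl)$, then
$\lambda \equiv \lambda' \bmod r$.
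\item[(B2)] In the setting of the Main Theorem, every $\hg$-linear map
$\cH_{\vec{\mu},l} \ra \cH_{\vec{\lambda},1}$ has the form $u \mapsto u \otimes v$ with
$v \in \cH_{{}^t\vec{\mu},r}$.
\end{itemize}

\subsection{Fock spaces} \label{Fock}

For $m \geq 2$ the Fock space of $K^m$ is
$$ F(m) = \varinjlim_N \ \Lambda^\bullet (K^m / t^N O^m), $$
where the transition maps are exterior multiplication on the right by the standard volume element of
$t^N O^m / t^{N+1} O^m$. Vectors of $K^m$ act by exterior multiplication on the left. An element of the
$N$-th term which has exterior degree $d_i$ at $p_i$ is given the {\em charge} $\vec{c} \in \ZZ^n$ with
$c_i = d_i - mN$, and the {\em total charge} $\sum_i c_i$. The following properties are classical for $n=1$
(see \cite{KR} Lectures 4, 5, 9 and \cite{PS} Chapter 10), and follow in general by taking tensor products.

\begin{itemize}
\item[(F1)] Every $h \in \GL_m(K)$ lifts to an automorphism $\hat{h}$ of $F(m)$, unique up to a scalar,
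with $\hat{h}(w \wedge v) = hw \wedge \hat{h}v$. It lowers $c_i$ by the order of $\det h$ at $p_i$.
\item[(F2)] Under the corresponding action of the central extension of $\slfr_m(K)$, the part
$F(m)_{\vec{c}}$ of charge $\vec{c}$ is a direct sum of copies of $\bigotimes_i \cH_{c_i,1}(m)$, where $c_i$
is read modulo $m$.
\end{itemize}

Let $E$ be a vector bundle of rank $m$ and degree $0$, trivialized on the formal neighborhood of $P$, and let
$W = H^0(U,E) \subset K^m$. Then
\begin{equation} \label{cech}
K^m / (W + t^N O^m) = H^1(C, E(-NP)),
\end{equation}
and for large $N$ this space has dimension $m(Nn + g - 1)$. So the part of total charge $m(g-1)$ of
$F(m) / (W \wedge F(m))$ is a limit of top exterior powers, and is a line. Thus there is, up to a scalar,
exactly one non-zero linear form $\Psi_W$ on $F(m)$ which is supported in total charge $m(g-1)$ and vanishes
on $W \wedge F(m)$.

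\begin{lem} \label{levelone}
If $W$ is stable under $\slfr_m(A)$, then $\Psi_W$ is $\slfr_m(A)$-invariant.
\end{lem}

\begin{proof}
By uniqueness $\slfr_m(A)$ preserves the line $\CC \Psi_W$, and this Lie algebra is perfect.
\end{proof}

We abbreviate $\Psi_{A^r}$ to $\Psi$. The decomposition $K^{rl} = (K^r)^{\oplus l}$ identifies the
$\hg$-modules $F(rl)$ and $F(r)^{\otimes l}$, and then $\Psi_{A^{rl}} = \Psi^{\otimes l}$.

\subsection{Conformal blocks as sections} \label{sections}

Let $\cM$ be the moduli stack of rank-$r$ bundles over $C$ with trivialized determinant. Let $\cE$ be the
universal bundle, $\cE_x$ its restriction to $\cM \times \{x\}$, and $\pr : \cM \times C \ra \cM$ the
projection. For $N \geq 1$ we introduce the perfect complex
$$ \cR_N = R\pr_* \cE(-NP)[1], \qquad \text{of rank} \quad \chi_N = r(Nn + g - 1). $$
The volume elements of section \ref{Fock} identify all the line bundles $\det \cR_N$ with the determinant
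line bundle $\cL = (\det R\pr_* \cE)^{-1}$. Let $\cM_N \subset \cM$ be the open substack of bundles all of
whose non-zero subbundles have slope $< Nn$. It contains the trivial bundle. Over $\cM_N$ the complex $\cR_N$
is a vector bundle with fiber $H^1(C,E(-NP))$, and $\cL = \Lambda^{\chi_N} \cR_N$.

Put $G = \SL_r(K)$, and let $\widehat{G}$ be the central extension of $G$ formed by the lifts in (F1). An
element $\gamma \in G$ defines a bundle $E_\gamma \in \cM$, trivialized on the formal neighborhood of $P$,
with $H^0(U,E_\gamma) = \gamma^{-1} A^r$. We recall three standard facts.

\begin{itemize}
\item[(L1)] This construction identifies $\cM$ with $\SL_r(A) \backslash G / \SL_r(O)$, and $G \ra \cM$ has
sections locally in the \'etale topology (\cite{BL}, \cite{DS}; see \cite{BF} for several points).
\item[(L2)] The action of $\hg$ on $\cH_{\vec{\mu},l}$ integrates to an algebraic action of $\widehat{G}$, in
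which a scalar $z$ acts by $z^l$ (\cite{BL}, \cite{LS}).
\item[(L3)] The ind-group $\SL_r(A)$ is integral (\cite{BL}, \cite{LS}; see \cite{BF} for several points).
Hence a linear form on an algebraic representation is invariant if it is killed by $\slfr_r(A)$.
\end{itemize}

By \eqref{cech} we have {\em Pl\"ucker maps}
\begin{equation} \label{pluecker}
\Lambda^{\chi_N}(K^r / t^N O^r) \lra \Lambda^{\chi_N} H^1(C, E_\gamma(-NP)) = \cL_{E_\gamma}
\end{equation}
for all $N$ such that $E_\gamma \in \cM_N$. Together they define a non-zero map
$\theta_\gamma : F(r) \ra \cL_{E_\gamma}$, supported in total charge $r(g-1)$ and vanishing on
$\gamma^{-1}A^r \wedge F(r)$. The form $\Psi \circ \hat{\gamma}$ has the same two properties. So each lift
$\hat{\gamma}$ determines a generator $\epsilon(\hat{\gamma})$ of $\cL_{E_\gamma}$ such that
\begin{equation} \label{theta}
\theta_\gamma(v) = \Psi(\hat{\gamma} v) \, \epsilon(\hat{\gamma}) \qquad \text{for all } v \in F(r).
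\end{equation}

The next lemma is the easy direction of the comparison of conformal blocks with generalized theta functions
(\cite{BL}, \cite{Pa1}, \cite{LS}). We denote by $\cE(V^*_{\vec{\mu}})$ the vector bundle on $\cM$ associated
with the representation $V^*_{\vec{\mu}}$ of $\SL_r(O)$.

\begin{lem} \label{descent}
For every $s \in \cV^\dagger_{\vec{\mu},l}(C,r)$ there is a section $\sigma$ of
$\cL^l \otimes \cE(V^*_{\vec{\mu}})$ over $\cM$ such that
$$ \langle \sigma(E_\gamma), u \rangle = s(\hat{\gamma} u) \, \epsilon(\hat{\gamma})^l \qquad
\text{for all } \hat{\gamma} \in \widehat{G}, \ u \in V_{\vec{\mu}}. $$
\end{lem}

\begin{proof}
By (L2) the right-hand side is regular in $\hat{\gamma}$ and depends only on $\gamma$. The group $\SL_r(O)$
acts canonically on $F(r)$, and multiplying $\hat{\gamma}$ on the right by one of its elements does not change
$\epsilon(\hat{\gamma})$. So the formula is $\SL_r(O)$-equivariant. Each element of $\SL_r(A)$ has a unique lift
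fixing $\Psi$, and multiplying on the left by this lift does not change $\epsilon(\hat{\gamma})$ either. By Lemma
\ref{levelone} these lifts integrate the subalgebra $\slfr_r(A) \subset \hg$, so they fix $s$ by (L3). The
formula therefore descends to $\cM$ by (L1).
\end{proof}

\section{Cohomology at level zero}

\subsection{Finiteness} \label{finiteness}

For a line bundle $D$ on $C$, let $\cM(D)$ be the stack of rank-$r$ bundles $E$ with an isomorphism
$\det E \cong D$. It is smooth and irreducible. Bounding the slopes of subbundles gives open substacks of
finite type whose complements have arbitrarily large codimension. On a smooth stack, the group $H^q$ of a
vector bundle is unchanged by removing a closed substack of codimension at least $q+2$. So any given
cohomology group of a perfect complex on $\cM(D)$ can be computed on a large open substack of finite type.

\begin{lem} \label{finite}
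{\em (a)} Let $S$ be a smooth affine variety and $\cG$ a vector bundle on $\cM(D) \times S$. Then
$H^q(\cM(D) \times S, \cG)$ is a finitely generated $\cO(S)$-module. Its support is contained in the set of
points $x \in S$ with $H^q(\cM(D), \cG_x) \neq 0$.

{\em (b)} We have $H^q(\cM(D), \cO) = 0$ for $q > 0$.
\end{lem}

\begin{proof}
Choose an open substack $\cU$ of finite type whose complement has codimension at least $q+2$, and a
sufficiently ample line bundle $B$ on $C$. The spaces $\Hom(E, B^{\oplus r})$ form a vector bundle on $\cU$, and
the values of a homomorphism at $q+2$ fixed points of $C$ can be prescribed arbitrarily. So in the associated
projective bundle, the open substack $\cQ^\circ$ of injective homomorphisms has a complement of codimension at
least $q+2$. Thus the pull-back
$$ H^q(\cM(D) \times S, \cG) \lra H^q(\cQ^\circ \times S, \cG) $$
is bijective.

Let $Q$ be the projective Quot scheme of rank-$r$ subsheaves of $B^{\oplus r}$ with determinant $D$. The stack
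$\cQ$ of all $E \in \cM(D)$ with an injection into $B^{\oplus r}$, taken up to a scalar, is a $\mu_r$-gerbe over
$Q$. Its open substack $\cQ^\circ$ lies over a smooth irreducible open subset $Q^\circ \subset Q$. Let $Q'$ be a
resolution of the closure of $Q^\circ$ which is an isomorphism over $Q^\circ$, and put
$\cQ' = \cQ \times_Q Q'$. The above bijection factors through $H^q(\cQ' \times S, \cG)$. Hence
$H^q(\cM(D) \times S, \cG)$ injects into this module, which is finitely generated since $\cQ'$ is proper.

The assertion on the support follows by induction on $\dim S$. Indeed, after shrinking $S$ we find a smooth
hypersurface $S' = \{ f = 0 \}$ through $x$. The quotient of $H^q(\cM(D) \times S, \cG)$ by $f$ injects into
$H^q(\cM(D) \times S', \cG)$, and Nakayama's lemma applies.

Finally, every $E \in \cU$ is an extension of $D \otimes B^{r-1}$ by $(B^{-1})^{\oplus (r-1)}$, and these
extensions are parameterized by a vector space. So $Q'$ is unirational, and
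$H^q(\cQ', \cO) = H^q(Q', \cO) = 0$ for $q > 0$. This proves (b).
\end{proof}

\subsection{Hecke modifications}

The following lemma is the heart of the proof.

\begin{lem} \label{hecke}
Let $x_1, \ldots, x_m$ be points of $C$, not necessarily distinct, and assume that
$$ H^q(\cM(D), \cE_{x_1} \otimes \cdots \otimes \cE_{x_m}) \neq 0. $$
Then every point occurs among the $x_i$ with multiplicity divisible by $r$, and $q \leq m - m/r$.
\end{lem}

\begin{proof}
We use induction on $m$, for all $D$ at once. The case $m = 0$ is Lemma \ref{finite}(b). For $m > 0$ write the
bundle as $\cE_x^{\otimes k} \otimes \cG$, where $k \geq 1$ and $\cG$ collects the factors at points other than $x$.

Let $\cX$ be the stack of inclusions $E' \subset E$ with $E \in \cM(D)$ and $E/E'$ of length one, supported at
$x$. Let $\ell$ be the line bundle on $\cX$ with fiber $E/E'$. After trivializing the cotangent line of $C$ at $x$
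we have an exact sequence of vector bundles
\begin{equation} \label{fourterm}
0 \lra \ell \lra \cE'_x \lra \cE_x \lra \ell \lra 0.
\end{equation}
The stack $\cX$ is a $\PP^{r-1}$-bundle in two ways. Over $\cM(D)$ it parameterizes quotient lines of $\cE_x$,
and $\ell = \cO(1)$. Over $\cM(D(-x))$ it parameterizes lines in $\cE'_x$, and $\ell = \cO(-1)$. The bundle $\cG$
is a pull-back from either side.

The first description gives $H^q(\cX, \ell \otimes \cE_x^{\otimes (k-1)} \otimes \cG) \neq 0$. By
\eqref{fourterm}, if $H^i(\cE_x \otimes \cF) \neq 0$ for a vector bundle $\cF$ on $\cX$, then one of the groups
$$ H^i(\ell \otimes \cF), \qquad H^i(\cE'_x \otimes \cF), \qquad H^{i+1}(\ell \otimes \cF) $$
is non-zero. Applying this $k-1$ times, we find $q' \geq q$ and $1 \leq b \leq k$ with
$$ H^{q'}(\cX, \ell^b \otimes (\cE'_x)^{\otimes (k-b)} \otimes \cG) \neq 0. $$
We now use the second description. The direct images of $\ell^b = \cO(-b)$ all vanish if $b < r$. If $b \geq r$,
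the only non-zero one is in degree $r-1$. It equals $\Sym^{b-r} \cE'_x$, since $\det \cE'_x$ is trivial, and so
it is a direct summand of $(\cE'_x)^{\otimes (b-r)}$. Hence $k \geq r$ and
$$ H^{q'-r+1}(\cM(D(-x)), (\cE'_x)^{\otimes (k-r)} \otimes \cG) \neq 0. $$
By induction all multiplicities are divisible by $r$, and
$q \leq q' \leq (r-1) + (m-r)(1 - 1/r) = m - m/r$.
\end{proof}

\subsection{Principal parts}

Consider the flat quasi-coherent sheaves on $\cM$
$$ \cW = \pr_* \cE(*P), \qquad \cT_N = \pr_* \big( \cE(*P) / \cE(-NP) \big), \qquad \cT = \cT_0, $$
where $*P$ means that arbitrary poles along $P$ are allowed. Their fibers at $E_\gamma$ are $H^0(U,E_\gamma)$
and $K^r / t^N O^r$. Multiplication by $t^N$ identifies $\cT$ with $\cT_N$. Since $U$ is affine, we have
\begin{equation} \label{twoterm}
\cR_N \cong [\, \cW \lra \cT_N \,], \qquad \text{in degrees $-1$ and $0$}.
\end{equation}

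\begin{prop} \label{vanishing}
For $j \geq 1$ and $k \geq 0$ we have $H^j(\cM, \cW^{\otimes j} \otimes \cT^{\otimes k}) = 0$.
\end{prop}

\begin{proof}
Let $U'$ be an affine neighborhood of $P$ in $C$ on which $P$ is defined by one equation. Put $m = j+k$, and let
$$ Z = U^j \times P^k \ \subset \ S = U^j \times (U')^k. $$
This subscheme is defined by $k$ equations, one in each of the last $k$ variables. The local cohomology of
$\cE^{\boxtimes m}$ along $\cM \times Z$ is therefore a single sheaf in degree $k$, and the direct image of this
sheaf on $\cM$ is $\cW^{\otimes j} \otimes \cT^{\otimes k}$. So the group in question is
$H^m_{\cM \times Z}(\cM \times S, \cE^{\boxtimes m})$. The \v{C}ech complex of the $k$ equations gives a spectral
sequence
$$ H^a_Z(M^b) \ \Longrightarrow \ H^{a+b}_{\cM \times Z}(\cM \times S, \cE^{\boxtimes m}), \qquad
M^b = H^b(\cM \times S, \cE^{\boxtimes m}). $$

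By Lemmas \ref{finite} and \ref{hecke}, the module $M^b$ is finitely generated and vanishes for $b > m - m/r$.
Moreover it is supported on the union of the diagonals $\Delta \subset S$ obtained by dividing the $m$ variables
into groups of $r$ and equating the variables in each group. So $M^b$ has a finite filtration in which each
quotient is supported on a single $\Delta$. If some group contains both one of the first $j$ variables and one of
the last $k$, then $\Delta \cap Z$ is empty. Otherwise $\Delta \cap Z$ is defined in $\Delta$ by $k/r$ equations.
It follows that $H^a_Z(M^b) = 0$ for $a > k/r$. Every non-zero term of the spectral sequence thus satisfies
$a + b \leq m - j/r < m$.
\end{proof}

\begin{lem} \label{constant}
The function $G \ra (K^r/O^r)^{\otimes k}$ defined by a global section of $\cT^{\otimes k}$ is constant.
\end{lem}

\begin{proof}
Since $\cM$ is integral, the pole orders of the section are bounded by those at the generic point. So its
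coordinates lie in the space $R$ of regular functions on $G$ which are right invariant under some congruence
subgroup of $\SL_r(O)$. The group $G$ acts on $R$ by right translation, and it suffices to show that this action
is trivial.

Fix $f \in R$, $\gamma \in G$, a marked point $p_i$ and an ordered pair of distinct basis vectors of $\CC^r$. Let
$\SL_2(\CC)$ act on this pair at $p_i$ through
$$ \phi \begin{pmatrix} x & y \\ z & w \end{pmatrix} =
\begin{pmatrix} x & y t_i^a \\ z t_i^{-a} & w \end{pmatrix}. $$
For large $a$ the function $h \mapsto f(\gamma \phi(h))$ is right invariant under the upper unipotent subgroup,
so it is a polynomial in $x$ and $z$. In particular $f(\gamma \, \mathrm{diag}(x,x^{-1}))$ is a polynomial in $x$.
Reversing the pair shows that it is also a polynomial in $x^{-1}$, hence constant. So the diagonal torus of each
factor $\SL_r(\CC((t_i)))$ acts trivially on $R$. As the proper normal subgroups of this factor are central, the
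whole factor acts trivially.
\end{proof}

\section{Lowering the level}

We call {\em tautological complex of length $m$} a tensor product of $m$ factors, each of which is one of the
complexes $\cR_1, \cR_2, \ldots$ or one of the bundles $\cE_{p_i}$.

\begin{lem} \label{extension}
Let $k, m \geq 0$ and $N \geq 1$, and assume that $\chi_N > r^2 g + (r-1)m$. Then for every tautological complex
$\cG$ of length $m + \chi_N$ the restriction map
$$ H^0(\cM, \cL^k \otimes \cG) \lra H^0(\cM_N, \cL^k \otimes \cG) $$
is bijective.
\end{lem}

\begin{proof}
For a bundle $E$ outside $\cM_N$, let $E_1$ be the maximal destabilizing subbundle and put $E_2 = E/E_1$. The rank
$a$ and the degree $d$ of $E_1$ satisfy $0 < a < r$ and $d \geq aNn$. We stratify $\cM \setminus \cM_N$ by $(a,d)$,
and add the strata to $\cM_N$ one at a time, in the lexicographic order of $(d/a, a)$. At each step we obtain an
open substack of finite type. Since $E_1$ is unique and $\Hom(E_1,E_2) = 0$, the smooth stack $\cS$ of pairs
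$E_1 \subset E$ of the new type embeds in it as a closed substack. The normal bundle $\cN$ has fiber
$\Ext^1(E_1,E_2)$ and rank
$$ \rho = rd + a(r-a)(g-1) \ \geq \ rNn - r \ = \ \chi_N - rg. $$
These codimensions tend to infinity. So it is enough to show that the cohomology of $\cL^k \otimes \cG$ with
supports in each $\cS$ vanishes in all degrees. By the order-of-pole filtration, this will follow from
\begin{equation} \label{stratum}
H^\bullet(\cS, \cL^k \otimes \cG \otimes \det \cN \otimes \Sym^i \cN) = 0 \qquad \text{for all } i \geq 0.
\end{equation}

Let $\beta : \cS \ra \cB$ be the map to the stack of pairs $(E_1,E_2)$ with a trivialization of
$\det E_1 \otimes \det E_2$. The group $\CC^*$ acts on all objects of $\cB$ by central automorphisms, with weight
$a-r$ on $E_1$ and weight $a$ on $E_2$. Quasi-coherent sheaves on $\cB$ are thereby graded by weight, and only the
part of weight $0$ has cohomology. We estimate the weights of the direct image of the complex in \eqref{stratum}.

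\begin{itemize}
\item Locally on $\cB$, represent $R\Hom(E_2,E_1)$ by a complex of vector bundles $V^0 \ra V^1$ of weight $-r$.
Then $\cS$ is the quotient of $V^1$ by the translation action of $V^0$. So $R\beta_* \cO$ is computed by polynomial
functions on the products $V^1 \times V^0 \times \cdots \times V^0$, and has weights $\geq 0$.
\item The bundle $\cN$ is pulled back from $\cB$ and has weight $r$.
\item The line bundle $\cL$ is pulled back from $\cB$ and has weight $(r-a)\chi(E_1) - a \chi(E_2) = rd > 0$.
\item Each factor of $\cG$ is an extension of two complexes pulled back from $\cB$, of weights $a-r$ and $a$.
Both weights are $\geq -(r-1)$.
\end{itemize}
All the weights are therefore at least
$$ r\rho - (r-1)(m + \chi_N) \ \geq \ \chi_N - r^2 g - (r-1)m \ > \ 0, $$
which proves \eqref{stratum}.
\end{proof}

\begin{cor} \label{lowering}
Let $\cG$ be a tautological complex, let $k \geq 0$ and let $\sigma \in H^0(\cM, \cL^{k+1} \otimes \cG)$. For every
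large $N$ there is a class
$$ \sigma' \in H^0(\cM, \cL^k \otimes \cG \otimes \cR_N^{\otimes \chi_N}) $$
which over $\cM_N$ is mapped to $\sigma$ by the exterior product $\cR_N^{\otimes \chi_N} \ra \cL$.
\end{cor}

\begin{proof}
Over $\cM_N$ the exterior product is split by antisymmetrization. This defines $\sigma'$ over $\cM_N$, and Lemma
\ref{extension} extends it to $\cM$.
\end{proof}

\section{Proof of the Main Theorem}

We first show that every conformal block comes from the Fock space.

\begin{prop} \label{fromFock}
For every $s \in \cV^\dagger_{\vec{\mu},l}(C,r)$ there is a $\hg$-linear map
$\iota : \cH_{\vec{\mu},l} \ra F(rl)$ such that $s = \Psi^{\otimes l} \circ \iota$.
\end{prop}

\begin{proof}
We may assume that $s \neq 0$. Embed each $V^*_{\mu_i}$ into a tensor power $(\CC^r)^{\otimes e_i}$, and put
$e = \sum_i e_i$. Identifying the $i$-th copy of $\CC^r$ with the principal parts of order one at $p_i$, we obtain
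inclusions
$$ V^*_{\vec{\mu}} \subset (K^r/O^r)^{\otimes e} \qquad \text{and} \qquad
\cE(V^*_{\vec{\mu}}) \ \subset \ \cG = \bigotimes_i \cE_{p_i}^{\otimes e_i} \ \subset \ \cT^{\otimes e}. $$
Thus Lemma \ref{descent} attaches to $s$ a section $\sigma$ of $\cL^l \otimes \cG$. We apply Corollary
\ref{lowering} $l$ times, with integers $N_1 \leq \cdots \leq N_l$, and then map $\cG$ to $\cT^{\otimes e}$. This
gives a class
$$ \tilde{\sigma} \in H^0 \Big( \cM, \ \cT^{\otimes e} \otimes \bigotimes_{a=1}^l
\cR_{N_a}^{\otimes \chi_{N_a}} \Big) $$
which over $\cM_{N_1}$ is mapped to $\sigma$ by the $l$ exterior products.

By \eqref{twoterm} the coefficients of $\tilde{\sigma}$ form a bounded complex in degrees $\leq 0$, whose term of
degree $-j$ is a finite sum of sheaves $\cW^{\otimes j} \otimes \cT^{\otimes k}$. For $j \geq 1$ this term has no
$H^j$, by Proposition \ref{vanishing}. Hence $\tilde{\sigma}$ comes from a global section of the term of degree $0$.
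By Lemma \ref{constant} this section is given on $G$ by a constant tensor
$$ \tau \in (K^r/O^r)^{\otimes e} \otimes \bigotimes_{a=1}^l (K^r / t^{N_a} O^r)^{\otimes \chi_{N_a}}. $$

Choose a non-zero vector $u \in V_{\vec{\mu}}$ and extend it to a linear form on $(K^r/O^r)^{\otimes e}$. We contract
$\tau$ with this form and take the $l$ exterior products. The result is a vector
$w \in F(r)^{\otimes l} = F(rl)$. By \eqref{pluecker} it satisfies
$\langle \sigma(E_\gamma), u \rangle = \theta_\gamma^{\otimes l}(w)$ whenever $E_\gamma \in \cM_{N_1}$. In view of
\eqref{theta} and Lemma \ref{descent}, this says that
$$ s(\hat{\gamma} u) = \Psi^{\otimes l}(\hat{\gamma} w) $$
on a neighborhood of the identity in $\widehat{G}$. Take $\hat{\gamma} = \exp(z_1 X_1) \cdots \exp(z_b X_b)$, where
the $X_i$ are root vectors with coefficients in $K$, and differentiate at $z_1 = \cdots = z_b = 0$. Such root
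vectors generate $\hg$, so we get
\begin{equation} \label{enveloping}
s(xu) = \Psi^{\otimes l}(xw) \qquad \text{for all $x$ in the enveloping algebra } \mathrm{U}(\hg).
\end{equation}

If $xw = 0$, then by \eqref{enveloping} the form $s$ vanishes on the submodule generated by $xu$. Since
$\cH_{\vec{\mu},l}$ is irreducible, this forces $xu = 0$. So $xw \mapsto xu$ is a well-defined $\hg$-linear
surjection $\varphi : \mathrm{U}(\hg) w \ra \cH_{\vec{\mu},l}$, and $s \circ \varphi$ is the restriction of
$\Psi^{\otimes l}$. By (F2) and \eqref{branching} the $\hg$-module $F(rl)$ is semisimple. Hence $\varphi$ has a
$\hg$-linear section $\iota$, and $s = \Psi^{\otimes l} \circ \iota$.
\end{proof}

It remains to arrange that the weights of level one are the prescribed $\lambda_i$. Let
$s = \Psi^{\otimes l} \circ \iota$ be as in Proposition \ref{fromFock}. We claim that $s$ is a finite sum of forms
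\begin{equation} \label{forms}
u \mapsto \Phi(u \otimes v), \qquad \Phi \in \cV^\dagger_{\vec{\lambda},1}(C,rl), \quad
v \in \cH_{{}^t\vec{\mu},r}.
\end{equation}

As $\cH_{\vec{\mu},l}$ is cyclic, $\iota$ has only finitely many components with respect to the charge. So we may
assume that $\iota$ is non-zero and takes values in a single $F(rl)_{\vec{c}}$, with $\sum_i c_i = rl(g-1)$. By
(F2) and (B1) there are integers $k_i$ such that
$$ c_i + r k_i \equiv \lambda_i \bmod rl. $$
The hypothesis $\sum_i \lambda_i \equiv 0 \bmod rl$ shows that $l$ divides $\sum_i k_i$. After changing $k_1$ by a
multiple of $l$ we have $\sum_i k_i = 0$. Since the Jacobian of $C$ is divisible, there are a divisor $D$ of degree
$0$ supported in $U$ and a rational function $\delta$ with
$$ \mathrm{div}(\delta) = lD - \sum_i k_i p_i. $$
The $l$-th power of the fractional ideal $I = H^0(U, \cO(-D))$ is $\delta A$. By Steinitz's theorem on modules over a
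Dedekind ring, $I^{\oplus l}$ is free. Thus $I^{\oplus l} = h A^l$ for a matrix $h$ of rational functions with
$\det h = \delta$.

We let $h$ act on the second factor of $K^{rl} = K^r \otimes_K K^l$ and consider its lift $\hat{h}$ to $F(rl)$.
Conjugation by $\hat{h}$ changes the action of $\hg$ only by a character. As $\hg$ is perfect, $\hat{h}$ commutes
with $\hg$. By (F1) it raises $c_i$ by $rk_i$, and in particular it preserves the total charge. We now write
$$ s = (\Psi^{\otimes l} \circ \hat{h}^{-1}) \circ (\hat{h} \circ \iota). $$
By (F2) the map $\hat{h} \circ \iota$ takes values in a finite direct sum of copies of $\cH_{\vec{\lambda},1}$. By
(B2) each of its components has the form $u \mapsto u \otimes v$. The form $\Psi^{\otimes l} \circ \hat{h}^{-1}$ is
$\Psi_W$ for $W = hA^{rl} = I^{\oplus rl}$. This subspace is stable under $\slfr_{rl}(A)$, so by Lemma \ref{levelone}
the restriction of $\Psi_W$ to each copy of $\cH_{\vec{\lambda},1}$ lies in $\cV^\dagger_{\vec{\lambda},1}(C,rl)$.
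This proves the claim.

\bigskip

An element of the kernel of $SD_{\vec{Y}}$ is, by definition, annihilated by all the forms \eqref{forms}. By the
claim it is annihilated by every linear form on $\cV_{\vec{\mu},l}(C,r)$, and so it is zero. \qed

\bigskip

\begin{thebibliography}{99999}

\bibitem[BL]{BL} A. Beauville, Y. Laszlo: Conformal blocks and generalized theta functions, Commun. Math. Phys. 164
(1994), 385-419

\bibitem[Be1]{Be1} P. Belkale: The strange duality conjecture for generic curves, J. Amer. Math. Soc. 21 (2008),
235-258

\bibitem[Be2]{Be2} P. Belkale: Strange duality and the Hitchin/WZW connection, J. Differential Geom. 82 (2009),
445-465

\bibitem[BF]{BF} P. Belkale, N. Fakhruddin: Triviality properties of principal bundles on singular curves, Algebr.
Geom. 6 (2019), 234-259

\bibitem[BP]{BP} A. Boysal, C. Pauly: Strange duality for Verlinde spaces of exceptional groups at level one, Int.
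Math. Res. Not. (2010), 595-618

\bibitem[DS]{DS} V. Drinfeld, C. Simpson: $B$-structures on $G$-bundles and local triviality, Math. Res. Lett. 2
(1995), 823-829

\bibitem[F]{F} I. Frenkel: Representations of affine Lie algebras, Hecke modular forms and Korteweg-de Vries type
equations, Lecture Notes in Math. 933, Springer (1982), 71-110

\bibitem[H]{H} K. Hasegawa: Spin module versions of Weyl's reciprocity theorem for classical Kac-Moody Lie algebras
--- an application to branching rule duality, Publ. Res. Inst. Math. Sci. 25 (1989), 741-828

\bibitem[KR]{KR} V. Kac, A. Raina: Bombay lectures on highest weight representations of infinite dimensional Lie
algebras, World Scientific (1987)

\bibitem[LS]{LS} Y. Laszlo, C. Sorger: The line bundles on the moduli of parabolic $G$-bundles over curves and their
sections, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 499-525

\bibitem[LM]{LM} K.-S. Lee, H.-B. Moon: Derived categories of symmetric products and moduli spaces of vector bundles
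on a curve, arXiv:2309.15412

\bibitem[MO]{MO} A. Marian, D. Oprea: The level-rank duality for non-abelian theta functions, Invent. Math. 168
(2007), 225-247

\bibitem[M]{M} S. Mukhopadhyay: Rank-level duality of conformal blocks for odd orthogonal Lie algebras in genus $0$,
arXiv:1211.2204

\bibitem[NT]{NT} T. Nakanishi, A. Tsuchiya: Level-rank duality of WZW models in conformal field theory, Commun. Math.
Phys. 144 (1992), 351-372

\bibitem[O]{O} R. Oudompheng: Rank-level duality for conformal blocks of the linear group, J. Algebraic Geom. 20
(2011), 559-597

\bibitem[Pa1]{Pa1} C. Pauly: Espaces de modules de fibr\'es paraboliques et blocs conformes, Duke Math. J. 84 (1996),
217-235

\bibitem[Pa2]{Pa2} C. Pauly: Strange duality revisited, Math. Res. Lett. 21 (2014), 1353-1366, arXiv:1204.1186

\bibitem[PS]{PS} A. Pressley, G. Segal: Loop groups, Oxford University Press (1986)

\bibitem[T1]{T1} C. Teleman: Borel-Weil-Bott theory on the moduli stack of $G$-bundles over a curve, Invent. Math.
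134 (1998), 1-57

\bibitem[T2]{T2} C. Teleman: The quantization conjecture revisited, Ann. of Math. 152 (2000), 1-43

\bibitem[TW]{TW} C. Teleman, C. Woodward: The index formula for the moduli of $G$-bundles on a curve, Ann. of Math.
170 (2009), 495-527

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno, Y. Yamada: Conformal field theory on universal family of stable curves with
gauge symmetries, Adv. Stud. Pure Math. 19 (1989), 459-566

\bibitem[X]{X} K. Xu: Moduli of bundles and semiorthogonal decomposition, arXiv:2512.19948

\end{thebibliography}

\end{document}
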